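\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ua}{\underline{a}}
\newcommand{\uf}{\underline{f}}
\newcommand{\ul}{\underline{\ell}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
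\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Twisted traces and Calogero--Moser spaces]
{Twisted Traces and Fixed Points in Calogero--Moser Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Bonnaf\'e's conjecture on regular automorphisms and
Calogero--Moser families, for all complex reflection groups and all
parameters. More generally, for any automorphism of a Calogero--Moser
space induced by an element of finite order of the normaliser of the
group, we express in terms of character values the connected components
of the fixed point variety, and its dimension at each $\C^\times$-fixed
point.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Much of the recent work on Calogero--Moser spaces is guided by an analogy
with the unipotent characters of finite reductive groups. To a complex
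reflection group $W\subset\operatorname{GL}(V)$ and a parameter $c$,
Etingof and Ginzburg \cite{EG} attach an affine Poisson variety $\cZ$
with an action of $\C^\times$. Gordon \cite{Go1} showed that its
$\C^\times$-fixed points $p$ index a partition of $\Irr(W)$ into
\emph{Calogero--Moser families} $\cF_p$. In the analogy, these play the
part of Lusztig's families (see \cite{GM}), while the subvariety fixed by
a root of unity plays the part of the generalised Harish-Chandra theory of
Brou\'e, Malle and Michel (see \cite{BMM} and \cite{Bo3}). More generally,
any element $\tau\in\operatorname{GL}(V)$ of finite order which normalises
$W$ and fixes $c$ acts on $\cZ$, and one would like to know how the
families are distributed among the components of $\cZ^\tau$.

When $\cZ$ is smooth and $\tau$ is a root of unity, the components of
$\cZ^\tau$ were described by Gordon \cite{Go2} for symmetric groups, and
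by Bonnaf\'e and Maksimau \cite{BM} in general. For arbitrary $\cZ$ and
$\tau$, Bonnaf\'e parametrized the symplectic leaves of $\cZ^\tau$ in
\cite{Bo1}. If $\tau$ is \emph{regular} in the sense of Springer, then
$\cZ^\tau$ has a unique irreducible component $\cZ^\tau_{\max}$ of maximal
dimension. Bonnaf\'e conjectured in \cite{Bo2} that a point $p$ fixed by
$\C^\times$ and $\tau$ lies on $\cZ^\tau_{\max}$ if and only if
$$\sum_{\chi\in\cF_p^\tau}|\wt\chi(\tau)|^2\neq 0,$$
where $\wt\chi$ is an extension to $\langle W,\tau\rangle$ of the
$\tau$-stable character $\chi$. He proved that this condition is
sufficient. We prove the full conjecture, by showing that the sum is the
local degree at $p$ of a natural finite morphism defined on
$\cZ^\tau_{\max}$ (see Theorem~\ref{thm:regular}).

We also obtain two results in which $\tau$ need not be regular. First,
the dimension of $\cZ^\tau$ at $p$ is twice the largest value of
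$\dim V^g$, where $g$ runs over the elements of $W\tau$ on which some
character of the family is non-zero (see Theorem~\ref{thm:support}).
Second, the connected components of $\cZ^\tau$ correspond to the minimal
unions of families which satisfy a block orthogonality relation of the
kind studied by K\"ulshammer, Olsson and Robinson \cite{KOR} for symmetric
groups (see Theorem~\ref{thm:blocks}). We make no smoothness assumption,
and we do not use the classification of complex reflection groups.

Part of our method resembles the way Brunat and Gramain \cite{BrGr} compute
the characters of $G(de,e,r)$. They evaluate the trace of a twisted
operator by splitting the module into pieces which the operator permutes.
Only the stable pieces contribute, and each of them contributes a
character value of a smaller reflection group. We compute a trace from two
different splittings of a completion of the Cherednik algebra. The first
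produces a sum of squares of character values induced from a parabolic
subgroup, and the second produces the sum displayed above. Comparing them
rules out cancellation, which is the obstacle to proving that Bonnaf\'e's
condition is necessary.

Section~\ref{sec:CM} collects what we need about Cherednik algebras
(\S\ref{sec:cherednik}), families (\S\ref{sec:families}), parabolic
subgroups (\S\ref{sec:parabolic}) and the variety $\cZ^\tau$
(\S\ref{sec:fixed}). This material is essentially known, and we give short
proofs of the statements in the form in which we use them. In
Section~\ref{sec:traces}, we set up traces on Koszul homology
(\S\ref{sec:koszul}), attach a twisted trace $T_p$ to each family
(\S\ref{sec:Tp}), and prove a formula for its values (\S\ref{sec:values}).
Section~\ref{sec:components} treats the irreducible components
(\S\ref{sec:irreducible}) and the connected components
(\S\ref{sec:connected}) of $\cZ^\tau$, and ends with the proof of
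Bonnaf\'e's conjecture (\S\ref{sec:regular}).

\section{Calogero--Moser spaces}
\label{sec:CM}

Let $V$ be a finite-dimensional complex vector space, and let
$W\subset\operatorname{GL}(V)$ be a finite group generated by reflections.
For each reflection $s\in W$, choose $\alpha_s\in V^*$ and
$\alpha_s^\vee\in V$ such that
$s(y)=y-\langle y,\alpha_s\rangle\alpha_s^\vee$ for all $y\in V$. Let
$s\mapsto c_s$ be a complex function on the set of reflections, invariant
under conjugation. We fix an element $\tau\in\operatorname{GL}(V)$ of
finite order which normalises $W$ and preserves $c$, and we set
$\wt W=\langle W,\tau\rangle$.

The image in $V/W$ of a vector $v$ or of a subspace $E$ is written $[v]$
or $[E]$, and similarly for $V^*$. We write $V_{\reg}$ for the set of
vectors with trivial stabiliser in $W$. Fixed point varieties carry their
reduced structure.

\subsection{Cherednik algebras}
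\label{sec:cherednik}

The algebra $\bH=\bH_c(W,V)$ is the quotient of $T(V\oplus V^*)\rtimes W$
by the relations
$$[x,x']=[y,y']=0,\qquad
[y,x]=\sum_s c_s\langle y,\alpha_s\rangle\langle\alpha_s^\vee,x\rangle s,$$
for $x,x'\in V^*$ and $y,y'\in V$. Let $Z$ be its centre, and set
$e=|W|^{-1}\sum_{w\in W}w$. The \emph{Calogero--Moser space} is
$\cZ=\cZ_c(W,V)=\operatorname{Spec}Z$. We use the following facts (see
\cite{EG} and \cite{Go1} for the first three, and \cite{BrGo} for the
leaves in the last).

\begin{enumerate}[(F1)]
\item Multiplication $\C[V]\otimes\C W\otimes\C[V^*]\to\bH$ is bijective.
If $\bH$ is filtered with $V\oplus V^*$ in degree $1$ and $W$ in degree
$0$, then $\gr\bH=\C[V\times V^*]\rtimes W$.
\item The ring $Z$ is a Cohen--Macaulay domain, it contains
$A=\C[V]^W\otimes\C[V^*]^W$, and it is finite over $A$. Multiplication by
$e$ is an isomorphism from $Z$ to $e\bH e$.
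\item The Dunkl operators
$D_y=y+\sum_s\det(s)c_s\langle y,\alpha_s\rangle\alpha_s^{-1}s$ define an
embedding of $\bH$ in $\C[V_{\reg}\times V^*]\rtimes W$ which is the
identity on $\C[V]\rtimes W$. It becomes an isomorphism over $V_{\reg}/W$.
\item The variety $\cZ$ has a natural Poisson bracket, which vanishes on
$\C[V]^W$ and on $\C[V^*]^W$. It has finitely many symplectic leaves, and
these are smooth locally closed subvarieties.
\end{enumerate}

By (F2), there is a finite morphism
$$\Upsilon=(\pi,\pi^*)\colon\cZ\longrightarrow V/W\times V^*/W.$$
We grade $\bH$ by putting $V^*$, $W$ and $V$ in degrees $1$, $0$ and $-1$.
This defines an action of $\C^\times$ on $\cZ$, whose set of fixed points
is the finite set $\Omega=\Upsilon^{-1}(0)$. The group $\wt W$ acts on
$\bH$ by graded automorphisms, with $W$ acting by conjugation. In
particular, all the elements of $W\tau$ act in the same way on $\cZ$. Both
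$\C^\times$ and $\tau$ preserve the Poisson bracket.

If $M$ is a finitely generated $Z$-module and $z\in\cZ$, then $M_z$
denotes the \emph{completion} of $M$ at $z$. When $M$ is
finite-dimensional, this is the summand of $M$ supported at $z$.

\subsection{Families}
\label{sec:families}

Let $R=\C[V]\otimes\C[V^*]=\C[V\times V^*]$ act on $\bH$ by
$(a\otimes b)h=ahb$. By (F1), $\bH$ is a free $R$-module with basis $W$.
Its fibre at $(v,v')\in V\times V^*$ is denoted by $\bH(v,v')$. It is a
$Z$-module supported in $\Upsilon^{-1}([v],[v'])$.

The fibre $\bH(0,0)$ is the $W$-bimodule $\C W$, and $Z$ acts on it by
bimodule endomorphisms. Hence there is a partition
$(\cF_p)_{p\in\Omega}$ of $\Irr(W)$ such that
\begin{equation}
\label{eq:families}
\bH(0,0)_p=\bigoplus_{\chi\in\cF_p}e_\chi\C W,
\end{equation}
where $e_\chi$ is the central idempotent of $\chi$. The sets $\cF_p$ are
the Calogero--Moser families.

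For large $k$, the spaces $S^k(V)$ and $S^k(V^*)$ lie in the ideals
generated by the invariants without constant term. Nakayama's lemma
therefore applies to the actions of $V$ and $V^*$ on finitely generated
$\bH_p$-modules, for $p\in\Omega$. In particular, each $\cF_p$ is
non-empty. The next lemma is an analogue of the Casselman--Osborne lemma.

\begin{lemma}
\label{lem:tor}
Let $M$ be a finite-dimensional $\bH$-module supported at $p\in\Omega$.
Then every irreducible constituent of the $W$-modules
$\Tor_i^{\C[V]}(\C,M)$ lies in $\cF_p$.
\end{lemma}

\begin{proof}
Since $\bH$ is free over $\C[V]$, the $\chi$-isotypic component of
$\Tor_i^{\C[V]}(\C,M)$ is $\Tor_i^{\bH}(N,M)$, where
$N=e_\chi(\bH/V^*\bH)$. If $\chi\notin\cF_p$, then
$N_p/N_pV=e_\chi\bH(0,0)_p=0$, whence $N_p=0$. The $Z$-modules $N$ and $M$
then have disjoint supports, and the $\Tor$ groups vanish.
\end{proof}

The following result is due to Bonnaf\'e and Rouquier \cite{BR}.

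\begin{lemma}
\label{lem:special}
Let $p\in\Omega$, and let $b$ be minimal such that $S^b(V)$ has a
constituent in $\cF_p$. Then the sum $U_p$ of the $\chi$-isotypic
components of $S^b(V)$, for $\chi\in\cF_p$, is irreducible.
\end{lemma}

\begin{proof}
For a $W$-module $U$, set $\Delta(U)=\bH\otimes_{\C[V^*]\rtimes W}U$,
where $V$ acts by zero on $U$. We have
$\Delta(U)/V^*\Delta(U)=\bH(0,0)\otimes_{\C W}U$. Hence $\Delta(U)_p\neq0$
if and only if $U$ has a constituent in $\cF_p$.

The module $\bH e/\bH S^{b+1}(V)e$ is filtered by the modules
$\Delta(S^j(V))$ with $0\leq j\leq b$. It follows that $\Delta(U_p)_p$ is
a quotient of $(\bH e)_p$. The latter is a finitely generated projective
$\bH_p$-module whose endomorphism ring is $Z_p$, by (F2). As this ring is
local, $(\bH e)_p$ has a unique maximal submodule. Thus $\Delta(U_p)_p$ is
indecomposable, and $U_p$ is irreducible.
\end{proof}

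Note that, if $x\in\operatorname{GL}(V)$ normalises $W$ and preserves $c$,
then $x(U_p)=U_{x(p)}$.

\subsection{Reduction to parabolic subgroups}
\label{sec:parabolic}

Let $v\in V$. By Steinberg's theorem, its stabiliser $P$ in $W$ is
generated by reflections. Write $V=V^P\oplus V_P$ as a $P$-module, and set
$$\bH'=\bH_c(P,V)=\C[V^P\times(V^*)^P]\otimes\bH_c(P,V_P).$$
The spectrum of the centre $Z'$ of $\bH'$ is $V^P\times(V^*)^P\times\cZ_P$,
where $\cZ_P=\cZ_c(P,V_P)$. We write $\pi_P\colon\cZ_P\to V_P/P$ for the
analogue of $\pi$.

Let $\cO$ be the completed local ring of $V/W$ at $[v]$. It is also the
completed local ring of $V/P$ at the image of $v$. The ring
$\cO\otimes_{\C[V]^W}\C[V]$ is the product of the completed local rings
$\widehat\cO_{V,u}$, for $u\in Wv$. We denote the corresponding
idempotents by $1_u$. The next lemma is the isomorphism of Bezrukavnikov
and Etingof \cite{BE}, which was adapted to the present setting by Bellamy
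\cite{Be}.

\begin{lemma}
\label{lem:BE}
There is an isomorphism
$$1_v(\cO\otimes_{\C[V]^W}\bH)1_v\cong\cO\otimes_{\C[V]^P}\bH'$$
which is the identity on $\widehat\cO_{V,v}\rtimes P$ and commutes with
the stabiliser of $v$ in $\wt W$.
\end{lemma}

\begin{proof}
Set $\delta=\prod_s\alpha_s$. By (F3), both sides embed equivariantly in
$(\widehat\cO_{V,v}[\delta^{-1}]\otimes\C[V^*])\rtimes P$. Since
$1_vs1_v=0$ for $s\notin P$, the element $1_vD_y1_v$ is the Dunkl operator
of $P$. Hence the left-hand side contains the right-hand side. If we
filter by the degree in $\C[V^*]$, then (F1) shows that both have
associated graded algebra $(\widehat\cO_{V,v}\otimes\C[V^*])\rtimes P$.
They are therefore equal.
\end{proof}

The idempotents $1_u$ are conjugate under $W$, so $\cO\otimes\bH$ is a
matrix algebra over $1_v(\cO\otimes\bH)1_v$. Taking centres, which
commutes with flat base change, we get $\cO\otimes Z\cong\cO\otimes Z'$.
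Thus each $z\in\cZ$ with $\pi(z)=[v]$ corresponds to a point
$z'=(v,\xi,q)$ of $V^P\times(V^*)^P\times\cZ_P$ with $\pi_P(q)=0$, and
\begin{equation}
\label{eq:BE}
Z_z\cong Z'_{z'},\qquad 1_v\bH_z1_v\cong\bH'_{z'}.
\end{equation}

\subsection{Fixed points of $\tau$}
\label{sec:fixed}

The two lemmas below are, in substance, part of Bonnaf\'e's description of
the leaves of $\cZ^\tau$ in \cite{Bo1}.

\begin{lemma}
\label{lem:shape}
Let $X$ be an irreducible component of $\cZ^\tau$.
\begin{enumerate}[(i)]
\item The sets $\pi(X)$ and $\pi^*(X)$ are closed cones of dimension
$\frac12\dim X$, and $\Upsilon(X)=\pi(X)\times\pi^*(X)$. In particular,
$X$ meets $\Omega$.
\item If $X$ meets another irreducible component $X'$, then $X\cap X'$
meets $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call \emph{stratum} a connected component of $S^\tau$, where $S$ is a
$\tau$-stable leaf of $\cZ$. There are finitely many strata, they cover
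$\cZ^\tau$, and each of them is smooth, symplectic and $\C^\times$-stable.
Let $\Sigma$ be a stratum. The Hamiltonian vector fields of the
$\tau$-invariant elements of $Z$ are tangent to $\Sigma$, so restricting
such elements to $\Sigma$ preserves brackets. By averaging over
$\langle\tau\rangle$, we see that these vector fields span the tangent
spaces of $\Sigma$.

An element of $\C[V]^W$ has the same restriction to $\Sigma$ as its
average. By (F4), these restrictions commute for the Poisson bracket of
$\Sigma$, so that $\dim\overline{\pi(\Sigma)}\leq\frac12\dim\Sigma$. The
same holds for $\pi^*$. As $\Upsilon$ is finite,
$\Upsilon(\overline\Sigma)$ is closed of dimension $\dim\Sigma$. Hence both
inequalities are equalities, and
$\Upsilon(\overline\Sigma)=\overline{\pi(\Sigma)}\times
\overline{\pi^*(\Sigma)}$. Both factors are cones, so $\overline\Sigma$
meets $\Omega$. This proves (i), since $X$ is the closure of a stratum.

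A derivation of $Z$ which commutes with $\tau$ preserves the ideal
generated by the elements $\tau(a)-a$, and hence its minimal primes. So
$X$ is stable under the local flows of the above vector fields. It follows
that $X\cap\Sigma$ is open and closed in $\Sigma$, for every stratum
$\Sigma$. Thus $X\cap X'$ contains the closure of a stratum, which gives
(ii).
\end{proof}

\begin{definition}
\label{def:general}
Let $X$ be an irreducible component of $\cZ^\tau$. A point $z\in X$ is
\emph{general} if
\begin{enumerate}[(a)]
\item $\cZ^\tau$ is smooth at $z$,
\item the order of the stabiliser in $W$ of a vector above $\pi(z)$ is as
small as possible for a point of $X$, and
\item $\Upsilon(X)$ is smooth at $\Upsilon(z)$, and
$\Upsilon\colon X\to\Upsilon(X)$ is \'etale at $z$.
\end{enumerate}
\end{definition}

The general points form a dense open subset of $X$.

\begin{convention}
\label{conv:general}
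Given a general point $z\in X$, we choose $v\in V$ above $\pi(z)$, and we
use the notation $P$ and $z'=(v,\xi,q)$ of \S\ref{sec:parabolic}. As
$\tau$ fixes $[v]$, the elements of $W\tau$ which fix $v$ form a coset
$P\tau_v$. We set $E=(V^P)^{\tau_v}$ and $E^*=((V^*)^P)^{\tau_v}$.
\end{convention}

\begin{lemma}
\label{lem:general}
With this notation, $q$ is an isolated point of $\cZ_P^{\tau_v}$, and in
particular is fixed by $\C^\times$. Furthermore, $\dim X=2\dim E$ and
$\pi(X)=[E]$.
\end{lemma}

\begin{proof}
By (b), the irreducible variety $\pi(X)$ is covered by the closed sets
$[V^Q]$, where $Q$ runs over the stabilisers of order at least $|P|$. So
it lies in one of them. That one contains $[v]$, hence is $[V^P]$. Now
$V^P$ is the only $W$-translate of $V^P$ which contains $v$. In
$\operatorname{Spec}\cO$, the closed subset defined by $[V^P]$ is
therefore the one defined by $V^P\times\{0\}\subset V/P$.

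By (\ref{eq:BE}) and (a), the formal neighbourhood of $z$ in $X$ is that
of $z'$ in $E\times E^*\times\cZ_P^{\tau_v}$. We deduce that $\pi_P$ is
zero on each irreducible component of $\cZ_P^{\tau_v}$ through $q$. By
Lemma~\ref{lem:shape}(i), applied to $P$, the point $q$ is isolated. Hence
$\dim X=2\dim E$ and $\pi(X)\subset[E]$. This inclusion is an equality,
again by Lemma~\ref{lem:shape}(i).
\end{proof}

\section{A formula for the twisted traces of a family}
\label{sec:traces}

\subsection{Traces on Koszul homology}
\label{sec:koszul}

Let $M$ be a complex vector space with an automorphism $\sigma$. Let
$\ul=(\ell_1,\ldots,\ell_r)$ be a list of commuting endomorphisms of $M$
such that $\sigma\ell_j\sigma^{-1}=\varepsilon_j\ell_j$, with given
$\varepsilon_j\in\C^\times$. We call these \emph{eigenoperators}, with
eigenvalues $\varepsilon_j$. Then $\sigma$ acts on the Koszul complex
$\Lambda^\bullet(\C^r)\otimes M$ of $\ul$, the $j$th basis vector of
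$\C^r$ being multiplied by $\varepsilon_j$. If its homology
$\Ho_\bullet(\ul;M)$ is finite-dimensional, we set
$$\kappa(\ul;M)=\sum_i(-1)^i\Tr(\sigma\,|\,\Ho_i(\ul;M)).$$
We also set $\lambda(\ul)=\prod_j(1-\varepsilon_j)$.

Let $\ul'$ be a second list of eigenoperators, commuting with each other
and with $\ul$. The spectral sequence of the double complex gives
\begin{equation}
\label{eq:double}
\kappa(\ul,\ul';M)=\sum_i(-1)^i\kappa(\ul';\Ho_i(\ul;M))
\end{equation}
whenever the right-hand side is defined. If $N$ is finite-dimensional,
then we may take traces on the complex itself, so that
$\kappa(\ul';N)=\lambda(\ul')\Tr(\sigma\,|\,N)$. Hence
\begin{equation}
\label{eq:exchange}
\kappa(\ul,\ul';M)=\lambda(\ul')\,\kappa(\ul;M)
\end{equation}
whenever $\kappa(\ul;M)$ is defined.

For the rest of the paper, we fix a finite list $\uf$ of eigenvectors of
$\tau$ in $Z$, with eigenvalues different from $1$, whose common zero set
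is $\cZ^\tau$. Note that $\lambda(\uf)\neq0$. The number defined in the
next lemma is a local term of the kind occurring in the
Lefschetz--Riemann--Roch theorem of \cite{BFQ}.

\begin{lemma}
\label{lem:index}
Let $z$ be a smooth point of $\cZ^\tau$. Let $M$ be a finitely generated
$Z_z$-module with a $\tau$-semilinear automorphism $\sigma$ of finite
order. Let $\ua$ be a list of $\tau$-invariant elements of $Z_z$ which
restricts to a system of coordinates of $\cZ^\tau$ centred at $z$.
\begin{enumerate}[(i)]
\item The number $L(\sigma,M)=\kappa(\ua,\uf;M)/\lambda(\uf)$ does not
depend on $\ua$.
\item Let $\ul$ be a list of commuting $Z_z$-linear eigenoperators on $M$,
with eigenvalues different from $1$, such that $\kappa(\ua,\ul;M)$ is
defined. Then $L(\sigma,M)=\kappa(\ua,\ul;M)/\lambda(\ul)$.
\item If $M$ is a direct sum of submodules $M_j$ which are permuted by
$\sigma$, then $L(\sigma,M)$ is the sum of the numbers $L(\sigma,M_j)$
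over the $\sigma$-stable summands.
\end{enumerate}
\end{lemma}

\begin{proof}
The modules $\Ho_i(\uf;M)$ are annihilated by $\uf$. The powers of the
ideal of $\cZ^\tau$ therefore define finite $\sigma$-stable filtrations on
them. The quotients are finitely generated modules over the completed
local ring of $\cZ^\tau$ at $z$, and $\sigma$ is linear over this ring.
The ring is regular, with regular system of parameters $\ua$. So, if $N$
is the $\varepsilon$-eigenspace of $\sigma$ in one of the quotients, then
$\kappa(\ua;N)=\varepsilon\operatorname{rank}N$. This does not depend on
$\ua$, and (i) follows from (\ref{eq:double}).

By (\ref{eq:exchange}), both $\lambda(\ul)\kappa(\ua,\uf;M)$ and
$\lambda(\uf)\kappa(\ua,\ul;M)$ are equal to $\kappa(\ua,\uf,\ul;M)$. This
gives (ii). In (iii), the homology is also a direct sum permuted by
$\sigma$, and only the stable summands contribute to the trace.
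\end{proof}

\subsection{The twisted traces $T_p$}
\label{sec:Tp}

For $g,g'\in W\tau$, we have $gg'^{-1}\in W$, and we define a linear
automorphism of $\bH$ by
$$\sigma_{g,g'}(h)=g(h)\cdot gg'^{-1}.$$
It has finite order, it sends $w\in W$ to $gwg'^{-1}$, and it satisfies
$\sigma_{g,g'}(ahb)=g(a)\sigma_{g,g'}(h)g'(b)$ for $a,b,h\in\bH$. It is
thus semilinear for the action of $\tau$ on $Z$, and for the action of
$(g,g')$ on $R$. In particular, it acts on $\bH(v,v')$ whenever
$(v,v')\in V^g\times(V^*)^{g'}$.

Each $\tau$-stable $\chi\in\Irr(W)$ has an extension $\wt\chi$ to $\wt W$.
Its restriction to $W\tau$ is unique up to a root of unity. These
restrictions form an orthonormal basis of the space of functions on
$W\tau$ invariant under $W$-conjugation. For $p\in\Omega^\tau$, it follows
from (\ref{eq:families}) that
\begin{equation}
\label{eq:Tp}
T_p(g,g'):=\Tr(\sigma_{g,g'}\,|\,\bH(0,0)_p)
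=\sum_{\chi\in\cF_p^\tau}\wt\chi(g)\overline{\wt\chi(g')}.
\end{equation}

\begin{convention}
\label{conv:small}
For the classical topology, we choose disjoint open neighbourhoods $\cU_p$
of the points $p\in\Omega$, which are permuted by $\tau$. We take $\cU_p$
so small that it meets only those irreducible components of $\cZ^\tau$
which contain $p$. As $\Upsilon$ is finite, there is a $(W\times W)$-stable
open ball around $0$ in $V\times V^*$ such that
$\Upsilon^{-1}([v],[v'])\subset\bigcup_p\cU_p$ for all $(v,v')$ in the
ball. The points of this ball, and their images in $V/W\times V^*/W$, are
called \emph{small}.
\end{convention}

\begin{lemma}
\label{lem:deform}
Let $p\in\Omega^\tau$ and $g\in W\tau$. For every small
$(v,v')\in V^g\times(V^*)^g$, we have
$$T_p(g,g)=\sum_{z\in\,\cU_p\cap\cZ^\tau}\Tr(\sigma_{g,g}\,|\,\bH(v,v')_z).$$
\end{lemma}

\begin{proof}
The elements of $Z$ act on the fibres $\bH(v,v')$ by commuting matrices
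which depend polynomially on $(v,v')$. By continuity of spectral
projections, the subspaces $\bigoplus_{z\in\cU_p}\bH(v,v')_z$ form a
vector bundle over the ball. Over the small points of $V^g\times(V^*)^g$,
which form a connected set, $\sigma_{g,g}$ is an automorphism of finite
order of this bundle. Its trace on the fibres is therefore constant, and
equal to $T_p(g,g)$. Finally, $\sigma_{g,g}$ maps the summand at $z$ to
the summand at $\tau(z)$, so only the points of $\cZ^\tau$ contribute.
\end{proof}

For regular elements, the next statement is the implication proved by
Bonnaf\'e in \cite{Bo2}.

\begin{corollary}
\label{cor:easy}
If $T_p(g,g)\neq0$, then $[V^g]\subset\pi(X)$ for some irreducible
component $X$ of $\cZ^\tau$ containing $p$. In particular, if $p$ is
isolated in $\cZ^\tau$, then $\wt\chi(g)=0$ whenever $\chi\in\cF_p^\tau$
and $V^g\neq0$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:deform}, the closed sets $\pi(X)$, with $p\in X$, cover
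the image of a neighbourhood of $0$ in $V^g$. This image is Zariski dense
in the irreducible variety $[V^g]$.
\end{proof}

\subsection{Values of $T_p$}
\label{sec:values}

Let $X$ be an irreducible component of $\cZ^\tau$, of dimension $2d$, and
let $z\in X$ be general. We use the notation of
Convention~\ref{conv:general}. By Lemma~\ref{lem:general}, we have
$d=\dim E$, and $q$ defines a family $\cF_q\subset\Irr(P)$ and a function
$T_q$ on pairs of elements of $P\tau_v$. For $g\in W\tau$ with
$\dim V^g=d$, we set
$$D(g)=|\det(1-g\,|\,V/V^g)|^2\qquad\text{and}\qquad
\Theta_z(g)=D(g)\,L(\sigma_{g,g},\bH_z).$$
We shall compute $\Theta_z(g)$ from two different decompositions of
$\bH_z$.

\begin{proposition}
\label{prop:first}
For every $g\in W\tau$ with $\dim V^g=d$, we have
$$\Theta_z(g)=\sum_{\eta\in\cF_q^{\tau_v}}\;
\Bigl|\sum_{\substack{x\in W/P\\ x^{-1}gx\in P\tau_v}}
\wt\eta(x^{-1}gx)\Bigr|^2.$$
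In particular, $\Theta_z(g)\geq0$.
\end{proposition}

\begin{proof}
We have
$$\bH_z=\bigoplus_{x,x'\in W/P}1_{xv}\bH_z1_{x'v}
=\bigoplus_{x,x'\in W/P}x\,(1_v\bH_z1_v)\,x'^{-1},$$
and $\sigma_{g,g}$ permutes the summands. The summand indexed by $(x,x')$
is stable exactly when $g_1=x^{-1}gx$ and $g_2=x'^{-1}gx'$ lie in
$P\tau_v$. In that case,
$\sigma_{g,g}(xhx'^{-1})=x\,\sigma_{g_1,g_2}(h)\,x'^{-1}$. So, by
(\ref{eq:BE}), this summand contributes
$L(\sigma_{g_1,g_2},\bH'_{z'})$.

The space $V^{g_1}$ contains $E$ and has dimension $d$, hence equals $E$.
Similarly, $(V^*)^{g_2}=E^*$. Let $\ua$ consist of affine coordinates of
$E\times E^*$ centred at $(v,\xi)$, extended to $\tau_v$-invariant affine
functions on $V^P\times(V^*)^P$. As $q$ is isolated, $\ua$ is as required
in Lemma~\ref{lem:index}. Let $\ul$ be a basis of eigenvectors of
$(g_1,g_2)$ in the space of linear forms on $V\times V^*$ which vanish on
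$E\times E^*$. We let $\ul$ act through the $R$-module structure of
$\bH'$, defined as in \S\ref{sec:families}. Since $g_1$ and $g_2$ are
conjugate to $g$, we have $\lambda(\ul)=D(g)$.

The module $\bH'_{z'}$ is a direct summand of the completion of the free
$R$-module $\bH'$ at $(v,\xi)$. It is therefore free over the completed
local ring of $R$ at this point, of which $(\ua,\ul)$ is a regular system
of parameters. Lemma~\ref{lem:index}(ii) now gives
$$D(g)\,L(\sigma_{g_1,g_2},\bH'_{z'})
=\Tr(\sigma_{g_1,g_2}\,|\,\bH'(v,\xi)_{z'})=T_q(g_1,g_2).$$
We conclude by summing over $(x,x')$, using Lemma~\ref{lem:index}(iii) and
(\ref{eq:Tp}).
\end{proof}

\begin{lemma}
\label{lem:nonzero}
There exists $g\in W\tau$ such that $V^g=E$ and $\Theta_z(g)>0$.
\end{lemma}

\begin{proof}
Since $v\in E\subset V^P$, the sets $P$ and $P\tau_v$ consist of the
elements of $W$ and of $W\tau$ which fix $E$ pointwise. The setwise
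stabiliser $N$ of $E$ in $W$ thus normalises both, and acts on
$\cZ_P^{\tau_v}$. In particular, all the points of the orbit $Nq$ are
isolated in $\cZ_P^{\tau_v}$.

For $q'\in Nq$, let $U_{q'}\subset S(V_P)$ be the irreducible $P$-module
given by Lemma~\ref{lem:special}. It is stable under $\tau_v$, and so
affords an extension $\wt\eta_{q'}$ of a character of $\cF_{q'}$. As
$x(U_q)=U_{x(q)}$ for $x\in N$, we have
$$\varphi(g):=\sum_{x\in N/P}\wt\eta_q(x^{-1}gx)
=\sum_{x\in N/P}\wt\eta_{x(q)}(g)\qquad\text{for all }g\in P\tau_v.$$
The functions $\wt\eta_{q'}$ extend distinct irreducible characters of
$P$, so they are linearly independent on $P\tau_v$. Hence
$\varphi(g)\neq0$ for some $g\in P\tau_v$. By Corollary~\ref{cor:easy},
applied to $P$, this element fixes no non-zero vector of $V_P$. That is,
$V^g=E$.

If $x\in W$ and $x^{-1}gx\in P\tau_v$, then $x^{-1}(E)\supset E$, so that
$x\in N$. Thus $|\varphi(g)|^2$ is one of the terms of the sum in
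Proposition~\ref{prop:first}.
\end{proof}

For $g\in W\tau$, we set $Y_g=[V^g]\times[(V^*)^g]$, and we write $m_g$
for the degree of the finite morphism
$\rho_g\colon V^g\times(V^*)^g\to Y_g$.

\begin{proposition}
\label{prop:second}
Let $g\in W\tau$ be such that $\dim V^g=d$.
\begin{enumerate}[(i)]
\item If $\Upsilon(z)\notin Y_g$, then $\Theta_z(g)=0$.
\item If $\Upsilon(X)=Y_g$ and $\rho_g$ is \'etale above $\Upsilon(z)$,
then
$$\Theta_z(g)=\sum_{(u,u')\in\rho_g^{-1}(\Upsilon(z))}
\Tr(\sigma_{g,g}\,|\,\bH(u,u')_z).$$
\end{enumerate}
\end{proposition}

\begin{proof}
The completion of the $A$-algebra $R$ at $\Upsilon(z)$ is the product of
the completed local rings $\widehat R_{u,u'}$ at the points $(u,u')$ of
$V\times V^*$ above $\Upsilon(z)$. Accordingly,
$\bH_z=\bigoplus M_{u,u'}$, where $M_{u,u'}$ is a $Z_z$-submodule which is
free over $\widehat R_{u,u'}$, with fibre $\bH(u,u')_z$. The operator
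$\sigma_{g,g}$ maps $M_{u,u'}$ to $M_{gu,gu'}$. By
Lemma~\ref{lem:index}(iii), only the points of $\rho_g^{-1}(\Upsilon(z))$
contribute to $\Theta_z(g)$. This proves (i).

For (ii), choose a list $\ua$ in $A$ which restricts to coordinates of
$Y_g$ centred at $\Upsilon(z)$. By averaging, we may take it
$\tau$-invariant. It restricts to coordinates of $X$ at $z$, by
Definition~\ref{def:general}(c), and to coordinates of $V^g\times(V^*)^g$
at each point $(u,u')$ of $\rho_g^{-1}(\Upsilon(z))$. Let $\ul$ be a basis
of eigenvectors of $g$ in the space of linear forms on $V\times V^*$ which
vanish on $V^g\times(V^*)^g$. Then $(\ua,\ul)$ is a regular system of
parameters of $\widehat R_{u,u'}$, and $\lambda(\ul)=D(g)$. By
Lemma~\ref{lem:index}(ii), we get
$D(g)L(\sigma_{g,g},M_{u,u'})=\Tr(\sigma_{g,g}\,|\,\bH(u,u')_z)$.
\end{proof}

\begin{theorem}
\label{thm:formula}
Let $p\in\Omega^\tau$ and $g\in W\tau$. Assume that there is no
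irreducible component $X$ of $\cZ^\tau$ such that $p\in X$ and
$[V^g]\subsetneq\pi(X)$. Then there is a dense Zariski open subset
$Y_g^\circ$ of $Y_g$ with the following property. For every small
$y\in Y_g^\circ$, each point of $\cU_p\cap\cZ^\tau\cap\Upsilon^{-1}(y)$ is
a general point of a component $X$ with $\Upsilon(X)=Y_g$, and
$$\sum_{\chi\in\cF_p^\tau}|\wt\chi(g)|^2=\frac1{m_g}
\sum_{z\in\,\cU_p\cap\cZ^\tau\cap\Upsilon^{-1}(y)}\Theta_z(g).$$
\end{theorem}

\begin{proof}
Let $X$ be a component containing $p$. If $Y_g\not\subset\Upsilon(X)$, we
remove $Y_g\cap\Upsilon(X)$ from $Y_g$. Otherwise, $\pi(X)=[V^g]$ by
hypothesis, so that $\dim X=\dim Y_g$ and $\Upsilon(X)=Y_g$ by
Lemma~\ref{lem:shape}(i). In this case, we remove the images of the points
of $X$ which are not general. Finally, we shrink what remains to a dense
open subset $Y_g^\circ$ above which $\rho_g$ is \'etale of degree $m_g$.

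Now let $y\in Y_g^\circ$ be small. The first assertion holds by
construction. For the second, we add up the identities of
Lemma~\ref{lem:deform} for the $m_g$ points of $\rho_g^{-1}(y)$, and we
apply Proposition~\ref{prop:second}(ii) to each $z$.
\end{proof}

\section{Components of $\cZ^\tau$}
\label{sec:components}

\subsection{Irreducible components}
\label{sec:irreducible}

For $p\in\Omega^\tau$, let $\cZ^\tau(p)$ be the union of the irreducible
components of $\cZ^\tau$ which contain $p$, and set
$$\Gamma_p=\{g\in W\tau\mid\wt\chi(g)\neq0\text{ for some }
\chi\in\cF_p^\tau\}.$$

\begin{theorem}
\label{thm:support}
For every $p\in\Omega^\tau$, we have
$$\pi(\cZ^\tau(p))=\bigcup_{g\in\Gamma_p}[V^g]\qquad\text{and}\qquad
\dim_p\cZ^\tau=2\max_{g\in\Gamma_p}\dim V^g.$$
In particular, $p$ is isolated in $\cZ^\tau$ if and only if $V^g=0$ for
all $g\in\Gamma_p$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:shape}(i), it is enough to prove the first equality.
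Its right-hand side is contained in its left-hand side, by
Corollary~\ref{cor:easy}.

Conversely, among the components containing $p$, take one, say $X$, for
which $\pi(X)$ is maximal under inclusion. The general points
$z\in X\cap\cU_p$ such that $\Upsilon(z)$ is small form a Zariski dense
subset of $X$. For each of them, Lemmas~\ref{lem:general}
and~\ref{lem:nonzero} provide $g\in W\tau$ with $[V^g]=\pi(X)$ and
$\Theta_z(g)>0$. As $W\tau$ is finite, a single element $g$ serves for a
Zariski dense set $X_0$ of such points.

Proposition~\ref{prop:second}(i) gives $\Upsilon(X)\subset Y_g$, and these
two varieties have the same dimension. Hence $\Upsilon(X_0)$ is dense in
$Y_g$. By the maximality of $\pi(X)$, Theorem~\ref{thm:formula} applies to
$p$ and $g$, and we can take $y\in\Upsilon(X_0)\cap Y_g^\circ$. All the
terms $\Theta_z(g)$ of the formula are non-negative by
Proposition~\ref{prop:first}, and at least one is positive. Thus
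$g\in\Gamma_p$.
\end{proof}

\begin{remark}
\label{rk:unipotent}
Let $W$ be the Weyl group of a split reductive group over a finite field,
let $\tau=\zeta$ be a root of unity, and suppose that $\cF_p$ is a Lusztig
family. The Deligne--Lusztig character attached to $w\in W$ is
$R_w=\sum_\chi\chi(w)R_\chi$, where the $R_\chi$ are orthonormal, and each
is a combination of the unipotent characters in the family of $\chi$ (see
\cite{Lu}). By Theorem~\ref{thm:support}, $\frac12\dim_p\cZ^\zeta$ is then
the largest multiplicity of $\zeta$ as an eigenvalue of an element $w$
such that $R_w$ has a constituent in the given family. This agrees with
the analogy proposed in \cite{Bo3}.
\end{remark}

\subsection{Connected components}
\label{sec:connected}

By Lemma~\ref{lem:shape}(i), every connected component of $\cZ^\tau$ meets
$\Omega^\tau$. The connected components are thus described by a partition
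of $\Omega^\tau$, which we now determine. For $\cB\subset\Omega^\tau$, we
set
$$T_\cB(g,g')=\sum_{p\in\cB}T_p(g,g')
=\sum_{p\in\cB}\sum_{\chi\in\cF_p^\tau}\wt\chi(g)\overline{\wt\chi(g')}.$$

\begin{lemma}
\label{lem:separation}
Let $g,g'\in W\tau$, and let $\ul$ be a basis of eigenvectors of $(g,g')$
in the space of all linear forms on $V\times V^*$. Let $N$ be a
subquotient of the $\bH$-bimodule $\Lambda\otimes\bH$, where $\Lambda$ is
a finite-dimensional vector space. Assume that the submodules defining $N$
are stable under $\sigma=\theta\otimes\sigma_{g,g'}$, where
$\theta\in\operatorname{GL}(\Lambda)$ has finite order. If
$\kappa(\ul;N)\neq0$, then $V^g=w(V^{g'})$ for some $w\in W$.
\end{lemma}

\begin{proof}
Give $N$ the filtration induced by that of (F1). Then $\gr N$ is a
subquotient of $\Lambda\otimes\gr\bH$, hence is finitely generated over
$R$, and $\Ho_\bullet(\ul;\gr N)$ is finite-dimensional. The Koszul
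complex of $N$ is filtered by finite-dimensional $\sigma$-stable
subcomplexes. Its associated graded is the Koszul complex of $\gr N$,
whose homogeneous components of large degree are exact. Therefore
$\kappa(\ul;N)=\kappa(\ul;\gr N)$.

The $R$-module $\gr N$ has a finite $\sigma$-equivariant resolution by
finitely generated projective modules. These restrict on
$V^g\times(V^*)^{g'}$ to vector bundles with an automorphism of finite
order. It follows that the alternating trace of $\sigma$ on
$\Tor^R_\bullet(\C_{(v,v')},\gr N)$ does not depend on
$(v,v')\in V^g\times(V^*)^{g'}$. At $(0,0)$, it equals $\kappa(\ul;\gr N)$,
which is non-zero.

Left and right multiplication make $\gr N$ a module over
$\C[V\times V^*]^{\otimes2}$. Like $\gr\bH$, it is supported on the pairs
$(a,a')$ of points of $V\times V^*$ such that $a=w(a')$ for some $w\in W$.
The above $\Tor$ groups are supported on the finitely many such pairs for
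which the first coordinate of $a$ is $v$ and the second coordinate of $a'$
is $v'$. Since the trace is non-zero, one of these pairs is fixed by
$(g,g')$. Thus, for each $(v,v')$, there is $w\in W$ such that
$v\in w(V^{g'})$ and $w(v')\in(V^*)^g$. Taking $v$ and $v'$ outside
finitely many proper subspaces, we obtain $V^g\subset w(V^{g'})$ and
$w((V^*)^{g'})\subset(V^*)^g$. The second inclusion gives
$\dim V^{g'}\leq\dim V^g$, so the first is an equality.
\end{proof}

\begin{theorem}
\label{thm:blocks}
For $\cB\subset\Omega^\tau$, the following are equivalent.
\begin{enumerate}[(i)]
\item There is a union $B$ of connected components of $\cZ^\tau$ such that
$\cB=B\cap\Omega$.
\item $T_\cB(g,g')=0$ for all $g,g'\in W\tau$ such that $V^g$ and $V^{g'}$
are not conjugate under $W$.
\item $T_\cB(g,g')=0$ for all $g,g'\in W\tau$ such that
$\dim V^g\neq\dim V^{g'}$.
\end{enumerate}
\end{theorem}

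\begin{proof}
Assume (i). Take $\sigma=\sigma_{g,g'}$, and let $\ul$ be as in
Lemma~\ref{lem:separation}. Since $\bH$ is free over $R$, we have
$\kappa(\ul;\bH_p)=T_p(g,g')$ for $p\in\Omega^\tau$. The bimodule
$\Ho_i(\uf;\bH)$ is supported on $\cZ^\tau$. Let $N_i$ be its direct
summand supported on $B$. Then $\Ho_\bullet(\ul;N_i)$ is supported on
$\cB$, and (\ref{eq:exchange}) and (\ref{eq:double}) give
$$\lambda(\uf)\,T_\cB(g,g')=\sum_{p\in\cB}\kappa(\ul,\uf;\bH_p)
=\sum_i(-1)^i\kappa(\ul;N_i).$$
Lemma~\ref{lem:separation} applies to each $N_i$, and (ii) follows. It is
clear that (ii) implies (iii).

Now assume (iii). We define an operator $\Pi_t$ on the $W$-invariant
functions on $W\tau$, depending rationally on an indeterminate $t$, by
$$(\Pi_t\varphi)(g)=\frac1{|W|}\sum_{g'\in W\tau}T_\cB(g,g')\,
\frac{\det(1-tg'\,|\,V^*)}{\det(1-tg\,|\,V^*)}\,\varphi(g').$$
By (iii), it has no pole at $t=1$.

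Let $M=\bigoplus_jM^j$ be a finite-dimensional graded $\bH$-module
supported at $p\in\Omega^\tau$. Suppose that the action of $W$ on $M$
extends to a graded action of $\wt W$, compatible with the action of
$\wt W$ on $\bH$. Set $\varphi_{M,t}(g)=\sum_j\Tr(g\,|\,M^j)t^j$. The
complex $\Lambda^\bullet V^*\otimes M$ shows that
$\det(1-tg\,|\,V^*)\varphi_{M,t}(g)$ is the graded alternating trace of
$g$ on $\Tor_\bullet^{\C[V]}(\C,M)$. By Lemma~\ref{lem:tor}, this function
of $g\in W\tau$ is a $\C[t,t^{-1}]$-linear combination of the $\wt\chi$
with $\chi\in\cF_p^\tau$. By orthonormality, $\Pi_t\varphi_{M,t}$ equals
$\varphi_{M,t}$ if $p\in\cB$, and $0$ otherwise. Setting $t=1$, we get
\begin{equation}
\label{eq:projector}
\Pi_1\varphi_{M,1}=\begin{cases}\varphi_{M,1}&\text{if }p\in\cB,\\
0&\text{if }p\notin\cB.\end{cases}
\end{equation}

Let $X$ be an irreducible component of $\cZ^\tau$, with ideal $I$, and
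set $N=\bH e/I\bH e$. This is a graded $\bH$-module, finitely generated
over $\C[X]$, with a compatible $\C[X]$-linear action of $\wt W$. Let
$\varphi$ be the restriction to $W\tau$ of the character of $\wt W$ on the
$\C(X)$-vector space $\C(X)\otimes_{\C[X]}N$. By (F2), $eN=\C[X]$, and
$\tau$ acts trivially on it. So $\varphi$ has mean value $1$ on $W\tau$,
and in particular $\varphi\neq0$.

Let $\ua$ be a list of homogeneous $\tau$-invariant elements of $A$, made
up of systems of parameters for the two cones $\pi(X)$ and $\pi^*(X)$. Let
$p\in X\cap\Omega$. By Lemma~\ref{lem:shape}(i), $\ua$ is a system of
parameters of the local domain of $X$ at $p$. Let $\mu_p>0$ be its
multiplicity. The Euler characteristic of the Koszul complex of $\ua$ on a
finitely generated module over this domain is $\mu_p$ times the rank of
the module (see \cite[Chapters IV and V]{Se}). Applying this to the
eigenspaces in $N$ of each $g\in W\tau$, we obtain
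$$\sum_i(-1)^i\varphi_{M_i,1}=\mu_p\,\varphi,\qquad\text{where }
M_i=\Ho_i(\ua;N)_p.$$
Equality (\ref{eq:projector}) applies to each $M_i$. Hence
$\Pi_1\varphi=\varphi$ if $p\in\cB$, and $\Pi_1\varphi=0$ otherwise. As
$\varphi$ is non-zero and does not depend on $p$, the set $X\cap\Omega$ is
either contained in $\cB$ or disjoint from it. Lemma~\ref{lem:shape}(ii)
now yields (i).
\end{proof}

\begin{example}
\label{ex:symmetric}
Let $W=\mathfrak S_n$ act on $\C^n$, let $c\neq0$, and let $\tau=\zeta$ be
a primitive $m$th root of unity. The families are singletons. Two
partitions lie on the same component of $\cZ^\zeta$ exactly when they have
the same $m$-core, and the dimension of this component is twice their
$m$-weight (see \cite{Go2} and \cite{BM}). For $w\in\mathfrak S_n$, the
dimension of $V^{\zeta w}$ is the number of cycles of $w$ of length
divisible by $m$. Theorem~\ref{thm:support} thus reduces to a familiar
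consequence of the Murnaghan--Nakayama rule, and
Theorem~\ref{thm:blocks}(ii) to the orthogonality of the generalised
blocks of \cite{KOR}.
\end{example}

\subsection{Regular automorphisms}
\label{sec:regular}

We now suppose that $\tau$ is \emph{regular}, that is, $V^\tau$ meets
$V_{\reg}$. Let $W_\tau$ be the centraliser of $\tau$ in $W$. We use the
following results of Springer (see \cite[\S\S4 and 6]{Sp} and
\cite[Chapters 11 and 12]{LT}). For every $g\in W\tau$, the space $V^g$ is
contained in a $W$-translate of $V^\tau$. The group $W_\tau$ acts
faithfully on $V^\tau$ as a reflection group, and
$V^\tau/W_\tau\to[V^\tau]$ is an isomorphism. An invariant Hermitian form
shows that $\tau$ is also regular on $V^*$. Hence
$$Y_\tau=V^\tau/W_\tau\times(V^*)^\tau/W_\tau,\qquad m_\tau=|W_\tau|^2
\qquad\text{and}\qquad\Upsilon(\cZ^\tau)\subset Y_\tau.$$

If $g\in W\tau$ fixes a vector of $V_{\reg}$, then so does some
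$W$-conjugate of $\tau$, and this conjugate must equal $g$. By (F3), we
have $\pi^{-1}(V_{\reg}/W)\cong(V_{\reg}\times V^*)/W$. The fixed points
of $\tau$ in this open set are therefore the image of
$V_{\reg}^\tau\times(V^*)^\tau$. Following \cite{Bo2}, we denote the
closure of this image by $\cZ^\tau_{\max}$. It is an irreducible component
of $\cZ^\tau$ of dimension $2\dim V^\tau$, so that
$\Upsilon(\cZ^\tau_{\max})=Y_\tau$. Every other component $X$ satisfies
$\pi(X)\subsetneq[V^\tau]$, and has smaller dimension by
Lemma~\ref{lem:shape}(i).

The \emph{local degree} at $p$ of a finite surjective morphism of
irreducible varieties is the number of points close to $p$ in the fibre of
a sufficiently general point close to the image of $p$. For
$p\in\Omega^\tau$, we write $\deg_p$ for the local degree at $p$ of
$\Upsilon\colon\cZ^\tau_{\max}\to Y_\tau$, with $\deg_p=0$ if
$p\notin\cZ^\tau_{\max}$. Part (ii) of our final theorem is Bonnaf\'e's
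conjecture.

\begin{theorem}
\label{thm:regular}
Let $W\subset\operatorname{GL}(V)$ be a complex reflection group, and let
$c$ be any parameter. Let $\tau$ be a regular element of finite order of
the normaliser of $W$ which preserves $c$, and let $p\in\Omega^\tau$.
\begin{enumerate}[(i)]
\item We have $\displaystyle\sum_{\chi\in\cF_p^\tau}|\wt\chi(\tau)|^2=\deg_p$.
\item The point $p$ lies on $\cZ^\tau_{\max}$ if and only if
$\displaystyle\sum_{\chi\in\cF_p^\tau}|\wt\chi(\tau)|^2\neq0$.
\item If $c'$ is a parameter for $W_\tau$, and
$\iota\colon\cZ_{c'}(W_\tau,V^\tau)\to\cZ^\tau_{\max}$ is a finite,
birational and $\C^\times$-equivariant morphism, then
$$\sum_{\chi\in\cF_p^\tau}|\wt\chi(\tau)|^2
=\sum_{q\in\iota^{-1}(p)}\;\sum_{\psi\in\cF_q}\psi(1)^2.$$
\end{enumerate}
\end{theorem}

\begin{proof}
As $\pi(\cZ^\tau)\subset[V^\tau]$, Theorem~\ref{thm:formula} applies to
$g=\tau$. The points $z$ which occur in it are general points of
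$\cZ^\tau_{\max}$, and there are $\deg_p$ of them. For such a point, the
group $P$ is trivial and $\tau_v$ is conjugate to $\tau$. Exactly
$|W_\tau|$ elements $x\in W$ satisfy $x^{-1}\tau x=\tau_v$. Hence
Proposition~\ref{prop:first} gives $\Theta_z(\tau)=|W_\tau|^2=m_\tau$,
which proves (i).

By Theorem~\ref{thm:support}, $p$ lies on $\cZ^\tau_{\max}$ if and only if
$[V^g]=[V^\tau]$ for some $g\in\Gamma_p$. The elements $g\in W\tau$ with
$[V^g]=[V^\tau]$ fix a vector of $V_{\reg}$, so they are the
$W$-conjugates of $\tau$. This proves (ii).

For (iii), let $Z^\flat$ be the coordinate ring of
$\cZ_{c'}(W_\tau,V^\tau)$. This variety has two finite equivariant
morphisms to the affine space $Y_\tau$, namely $\Upsilon\circ\iota$ and
its own morphism $\Upsilon^\flat$. Pulling back a homogeneous system of
coordinates of $Y_\tau$, we obtain two lists $\ua$ and $\ua^\flat$ in
$Z^\flat$ with the same degrees, all of them non-zero.

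Let $q\in\iota^{-1}(p)$. This fibre is finite and $\C^\times$-stable, so
$q$ is fixed by $\C^\times$. As $Z^\flat$ is Cohen--Macaulay, both
morphisms are flat. So $\ua$ and $\ua^\flat$ are regular sequences in
$Z^\flat_q$, and the two local degrees at $q$ are the dimensions of
$Z^\flat_q/(\ua)$ and $Z^\flat_q/(\ua^\flat)$. If $\sigma$ is the action
of an element of $\C^\times$, then (\ref{eq:exchange}) gives
$$\lambda(\ua^\flat)\,\kappa(\ua;Z^\flat_q)
=\lambda(\ua)\,\kappa(\ua^\flat;Z^\flat_q).$$
Here $\lambda(\ua)=\lambda(\ua^\flat)$, and this number is non-zero for
all but finitely many $\sigma$. The two quotients therefore have the same
character as $\C^\times$-modules, and hence the same dimension.

By (i), applied to $W_\tau$ and the identity automorphism, the local
degree of $\Upsilon^\flat$ at $q$ is $\sum_{\psi\in\cF_q}\psi(1)^2$. Since
$\iota$ is finite and birational, $\deg_p$ is the sum of the local degrees
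of $\Upsilon\circ\iota$ at the points of $\iota^{-1}(p)$. Together with
(i), this proves (iii).
\end{proof}

\begin{remark}
\label{rk:iota}
Bonnaf\'e also conjectures in \cite{Bo1} that the normalisation of
$\cZ^\tau_{\max}$ is a Calogero--Moser space for $W_\tau$. We neither
prove nor use this. Part (iii) shows that any $\C^\times$-equivariant
identification of this kind automatically matches the character values of
$W$ at $\tau$ with the character degrees of $W_\tau$, family by family.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BFQ} P.~Baum, W.~Fulton and G.~Quart.
Lefschetz--Riemann--Roch for singular varieties.
\emph{Acta Math.}, 143, 1979.

\bibitem{Be} G.~Bellamy.
Cuspidal representations of rational Cherednik algebras at $t=0$.
\emph{Math. Z.}, 269, 2011.

\bibitem{BE} R.~Bezrukavnikov and P.~Etingof.
Parabolic induction and restriction functors for rational Cherednik
algebras. \emph{Selecta Math. (N.S.)}, 14, 2009.

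\bibitem{Bo1} C.~Bonnaf\'e.
Automorphisms and symplectic leaves of Calogero--Moser spaces.
arXiv:2112.12405.

\bibitem{Bo3} C.~Bonnaf\'e.
Calogero--Moser spaces vs unipotent representations. arXiv:2112.13684.

\bibitem{Bo2} C.~Bonnaf\'e.
Regular automorphisms and Calogero--Moser families. arXiv:2112.13685.

\bibitem{BM} C.~Bonnaf\'e and R.~Maksimau.
Fixed points of smooth Calogero--Moser spaces.
\emph{Ann. Inst. Fourier}, 71, 2021.

\bibitem{BR} C.~Bonnaf\'e and R.~Rouquier.
Cherednik algebras and Calogero--Moser cells. arXiv:1708.09764.

\bibitem{BMM} M.~Brou\'e, G.~Malle and J.~Michel.
Generic blocks of finite reductive groups. \emph{Ast\'erisque}, 212, 1993.

\bibitem{BrGo} K.~A.~Brown and I.~Gordon.
Poisson orders, symplectic reflection algebras and representation theory.
\emph{J. Reine Angew. Math.}, 559, 2003.

\bibitem{BrGr} O.~Brunat and J.-B.~Gramain.
Perfect isometries between blocks of complex reflection groups.
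arXiv preprint, 2018.

\bibitem{EG} P.~Etingof and V.~Ginzburg.
Symplectic reflection algebras, Calogero--Moser space, and deformed
Harish-Chandra homomorphism. \emph{Invent. Math.}, 147, 2002.

\bibitem{Go1} I.~Gordon.
Baby Verma modules for rational Cherednik algebras.
\emph{Bull. London Math. Soc.}, 35, 2003.

\bibitem{Go2} I.~Gordon.
Quiver varieties, category $\mathcal O$ for rational Cherednik algebras,
and Hecke algebras. \emph{Int. Math. Res. Pap.}, 2008.

\bibitem{GM} I.~Gordon and M.~Martino.
Calogero--Moser space, restricted rational Cherednik algebras and
two-sided cells. \emph{Math. Res. Lett.}, 16, 2009.

\bibitem{KOR} B.~K\"ulshammer, J.~B.~Olsson and G.~R.~Robinson.
Generalized blocks for symmetric groups. \emph{Invent. Math.}, 151, 2003.

\bibitem{LT} G.~I.~Lehrer and D.~E.~Taylor.
\emph{Unitary reflection groups}. Cambridge University Press, 2009.

\bibitem{Lu} G.~Lusztig.
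\emph{Characters of reductive groups over a finite field}.
Princeton University Press, 1984.

\bibitem{Se} J.-P.~Serre. \emph{Local algebra}. Springer, 2000.

\bibitem{Sp} T.~A.~Springer.
Regular elements of finite reflection groups.
\emph{Invent. Math.}, 25, 1974.

\end{thebibliography}

\end{document}
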